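\documentclass{elsart}

\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Superstatistics, escort distributions, and the equivalence with nonextensive thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck asked when the temperature-averaged Gibbs relation of superstatistics is equivalent to its nonextensive counterpart. For a quantum system with a nondegenerate ground state, we show that this can happen if and only if the reciprocals of the distinct excitation energies have a finite sum. If weighting by the inverse temperature must also produce the escort distribution, it can happen if and only if the spectrum is finite or Hadamard lacunary. For $\chi^2$ superstatistics we obtain the exact difference of the two entropies and the optimal lower bound for their ratio.
\end{abstract}

\begin{keyword}
superstatistics, escort distributions, Tsallis entropy, M\"untz condition

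\PACS 05.30.-d \sep 05.40.-a \sep 05.70.-a
\end{keyword}

\end{frontmatter}

\section{Introduction}

In this paper we answer a question of Beck \cite{beck} on the thermodynamics of superstatistics \cite{eddie}. A superstatistical state is a mixture of Gibbs states with different inverse temperatures $\beta$. Beck observed that in the $\chi^2$ case an extra factor $\beta$ under the average turns the Tsallis distribution into its escort distribution. Just such a factor multiplies the energies in the averaged Gibbs relation
\begin{equation}
\langle S\rangle=\langle\beta U\rangle-\langle\beta F\rangle , \label{gibbs}
\end{equation}
which therefore resembles the nonextensive relation \cite{tsallis,mendes}
\begin{equation}
S_q=\tilde\beta\,(U_q-F_q). \label{gibbsq}
\end{equation}
He noted that the two entropies differ in general, and proposed to look for situations in which the two relations are equivalent.

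Later work has attached generalized entropies to arbitrary superstatistics \cite{souza}, and has developed a thermodynamics in which $\langle S\rangle$ is a conditional entropy, with expansions for sharply peaked fluctuations \cite{abc}. The Shannon entropy of the mixture exceeds $\langle S\rangle$ by a mutual information \cite{davis24,boumali}. The $\chi^2$ case has been characterized through conditional moments of $\beta$, by differential equations in a continuous energy variable \cite{davis21,davis26}. To our knowledge, the question of equivalence has remained open.

The answer is decided by the distinct energy levels $0=E_0<E_1<\dots$. For a nondegenerate ground state there are three cases.

1. If $\sum_{k\ge1}1/E_k=\infty$, Beck's escort property holds only in the $\chi^2$ case, and equivalence is impossible. In fact $\langle S\rangle\ge(1+\kappa_q)S_q$ with an explicit optimal $\kappa_q>0$.

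2. If the sum converges but $\inf_k E_{k+1}/E_k=1$, the two relations can be made to agree term by term, but only by giving up the escort property.

3. If the spectrum is finite, or $\inf_k E_{k+1}/E_k>1$, they can be made to agree term by term while the escort property holds exactly.

In cases 2 and 3 agreement occurs on a whole interval of temperatures, for every $q>1$ close enough to 1. For classical systems it never occurs.

\section{Basic setting}

Consider a quantum system with at least two distinct levels $0=E_0<E_1<\dots$, of finite multiplicities $n_k$. Classical systems are treated in Section 6. We assume throughout that
\begin{equation}
\sum_{k\ge1}n_kE_k^{-\alpha_0}<\infty\quad\mbox{for some }\alpha_0>0, \label{growth}
\end{equation}
since otherwise no Tsallis distribution with $q>1$ can be normalized. At inverse temperature $\beta$ the partition function is $Z=\sum_kn_ke^{-\beta E_k}$, and $U=-Z'/Z$, $\beta F=-\ln Z$, $S=\beta U+\ln Z$.

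Let $f$ be any probability law of $\beta$ on $(0,\infty)$. We write it as a density and denote its averages by $\langle\cdot\rangle$. A microstate on level $k$ has the marginal probability $B(E_k)$, where
\begin{equation}
B(E)=\int_0^\infty\frac{f(\beta)}{Z(\beta)}e^{-\beta E}d\beta .
\end{equation}
This is type-B superstatistics, as in \cite{beck}. Summation over the levels gives
\begin{equation}
\langle\beta\rangle=-\sum_kn_kB'(E_k),\qquad
\langle\beta U\rangle=-\sum_kn_kE_kB'(E_k). \label{sums}
\end{equation}
We say that $f$ has the {\em escort property} if weighting by $\beta$ turns the marginal into its escort distribution \cite{BS}, that is, if
\begin{equation}
-B'(E_k)=c\,B(E_k)^q\quad\mbox{for all }k \label{escort}
\end{equation}
with a finite constant $c$.

Let $q>1$ and $\alpha=1/(q-1)$. The {\em Tsallis state} with temperature parameter $a>0$ is
\begin{equation}
p_k=(\lambda/u_k)^\alpha,\qquad u_k=a+E_k,
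\end{equation}
where $\lambda$ is fixed by $\sum_kn_kp_k=1$. Put
\begin{equation}
\theta=\sum_kn_kp_k^q,\quad P_k=\frac{p_k^q}{\theta},\quad
S_q=\alpha(1-\theta),\quad U_q=\sum_kn_kP_kE_k .
\end{equation}
From $p_k^q=\lambda p_k/u_k$ one finds $a+U_q=\lambda/\theta$ and $d\lambda/da=\theta$. The Lagrange multiplier of \cite{mendes} is therefore
\begin{equation}
\tilde\beta=\frac{dS_q}{dU_q}=\frac{\alpha\theta^2}{\lambda},
\end{equation}
and $F_q$ is given by eq.~(\ref{gibbsq}). Other conventions for $\tilde\beta$ are discussed in Section 4.

We call $f$ a {\em representation} of the Tsallis state if $B(E_k)=p_k$ for all $k$. Eqs.~(\ref{gibbs}) and (\ref{gibbsq}) are {\em equivalent} for a representation if
\begin{equation}
\langle S\rangle=S_q,\quad\langle\beta U\rangle=\tilde\beta U_q,\quad
\langle\beta F\rangle=\tilde\beta F_q,\quad\langle\beta\rangle=\tilde\beta . \label{equiv}
\end{equation}
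The third equality follows from the first two. In Theorem 3 the constructions achieve all four, while the obstructions exclude even the first.

One representation always exists. With the gamma densities $\gamma_u(\beta)=u^\alpha\beta^{\alpha-1}e^{-u\beta}/\Gamma(\alpha)$ it reads
\begin{equation}
f_\chi=p_0Z\gamma_a=\sum_kn_kp_k\gamma_{u_k}. \label{chi}
\end{equation}
It gives $B(E)=(\lambda/(a+E))^\alpha$ for all $E\ge0$, so it has the escort property. This is Beck's observation, written for a general spectrum. Note that it is $f/Z$, rather than $f$, that has the $\chi^2$ form \cite{davis26}. From eq.~(\ref{sums}),
\begin{equation}
\langle\beta\rangle=\frac{\alpha\theta}{\lambda},\qquad
\langle\beta U\rangle=\alpha-a\langle\beta\rangle
\qquad\mbox{for }f=f_\chi . \label{chimeans}
\end{equation}

\section{Escort distributions and the $\chi^2$ law}

We first determine when Beck's observation has a converse.

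{\bf Theorem 1.} {\em If $\sum_{k\ge1}1/E_k=\infty$, every $f$ with the escort property equals $f_\chi$ for some $a>0$, and $f_\chi$ is the only representation of its Tsallis state. If the sum converges, every Tsallis state has infinitely many representations with the escort property.}

The second part needs a compactly supported function whose transform $\hat h(z)=\int h(s)e^{-sz}ds$ has prescribed zeros. Such constructions are classical in M\"untz approximation \cite{LK}. We include a proof of the version used here.

{\bf Lemma 1.} {\em Let $\sum_{k\ge1}1/E_k<\infty$ and let $\Lambda$ be any set of levels. There is a real, smooth, compactly supported $h$ such that $\hat h$ has double zeros at the points of $\Lambda$ and no other real zeros.}

{\em Proof.} For $E>0$ let
\[
W_E(z)=\Big(1-\frac zE\Big)\frac{\sinh(2z/E)}{2z/E}.
\]
For real $t$ we have
\[
|W_E(iEt)|^2=\frac{\sin^2t}{t^2}\cos^2t+\sin^2t\cos^2t\le1 .
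\]
Since $W_E$ has exponential type $2/E$, the Phragm\'en--Lindel\"of principle gives $|W_E(z)|\le e^{2|{\rm Re}\,z|/E}$. The product of the $W_E^2$ over the positive $E\in\Lambda$ converges locally uniformly and is bounded by $e^{{\rm const}\,|{\rm Re}\,z|}$. Multiply it by the transform of a nonnegative smooth bump, and by $z^2$ if $0\in\Lambda$. By the Paley--Wiener theorem the result is the transform of a function $h$ as required. $\Box$

{\em Proof of Theorem 1.} Suppose the sum diverges. We use Blaschke's theorem: a bounded holomorphic function on a right half-plane is zero if it vanishes at distinct real points $z_k\to\infty$ with $\sum1/z_k=\infty$. As $Z\ge1$, the function $B$ is holomorphic and bounded for ${\rm Re}\,E>0$. Hence the values $B(E_k)$ determine $B$, and so they determine $f$.

Now assume only eq.~(\ref{escort}). Rolle's theorem, applied to $B'/B^q$, gives a zero of $BB''-qB'^2$ in each interval $(E_k,E_{k+1})$ with $k\ge1$. This function is holomorphic for ${\rm Re}\,E>0$ and bounded for ${\rm Re}\,E>E_1/2$, so it vanishes identically. Thus $-B'=cB^q$ on $(0,\infty)$, and $B^{1-q}$ is an increasing affine function, positive at 0. This means $f=f_\chi$.

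If the sum converges, apply Lemma 1 with $\Lambda$ the whole spectrum, and translate $h$ so that its support lies in $(0,\infty)$. For small real $t$ the density $f_\chi+tZh$ is positive and has the same $B(E_k)$ and $B'(E_k)$ as $f_\chi$. It is normalized because its integral is $\sum_kn_kB(E_k)$. $\Box$

\section{Averaged entropy in superstatistical systems}

We now compare the left-hand sides of eqs.~(\ref{gibbs}) and (\ref{gibbsq}). Put
\[
\epsilon=1-p_0,\quad\ell=-\ln p_0,\quad b=a/\lambda=e^{\ell/\alpha},\quad L=\alpha(1-1/b)<\ell .
\]
Since $1-q\epsilon\le p_0^q\le\theta\le p_0^{q-1}$, we have
\begin{equation}
\theta b\le1,\qquad S_q\le(\alpha+1)\epsilon . \label{elem}
\end{equation}
Write $x=Z-1$ and
\[
\varphi(x)=(1+x)\ln(1+x)-x=x^2\int_0^1\frac{1-\tau}{1+\tau x}\,d\tau .
\]
Every representation has $\langle1/Z\rangle=p_0$. With Jensen's inequality this yields
\begin{equation}
\langle\ln Z\rangle=\epsilon+\Phi\ge\ell,\qquad\Phi:=\langle\varphi(x)/Z\rangle . \label{logZ}
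\end{equation}
By eq.~(\ref{chimeans}), $f_\chi$ has $\langle\beta U\rangle=\alpha(1-\theta b)$. For any representation, eqs.~(\ref{elem}) and (\ref{logZ}) give
\begin{equation}
\langle\beta U\rangle\ge\alpha(1-\theta b)\quad\Longrightarrow\quad
\langle S\rangle-S_q\ge\ell-\alpha\theta(b-1)\ge\ell-L>0 . \label{obstacle}
\end{equation}

This also settles two other readings of $\tilde\beta$. One is the physical inverse temperature $\alpha/(a+U_q)$ of \cite{ampp}. The other is the coefficient $\alpha/a$ in the $q$-exponential, for which \cite{beck} uses the same symbol. In both cases the second equality in eq.~(\ref{equiv}) implies the premise of (\ref{obstacle}), so equivalence would be impossible for every spectrum.

For $f_\chi$ the gap can be computed exactly. Let $D(f\|g)=\int f\ln(f/g)\,d\beta$, and let $R_q=-\alpha\ln\theta$ be the R\'enyi entropy.

{\bf Theorem 2.} {\em For $f=f_\chi$ and any spectrum,}
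\begin{equation}
\langle S\rangle=S_q+D(f_\chi\|\gamma_\lambda)=R_q+D(f_\chi\|\gamma_{\lambda/\theta}). \label{identity}
\end{equation}
{\em Moreover $\langle S\rangle\ge(1+\kappa_q)S_q$, where}
\begin{equation}
\kappa_q=\frac{C}{\alpha+1},\qquad C=\sum_{m=2}^\infty\frac{(-1)^m}{(m-1)\,m^{\alpha+1}}>0 . \label{kappa}
\end{equation}
{\em The constant is optimal for every $q>1$.}

{\em Proof.} For $u>0$,
\[
\ln(f_\chi/\gamma_u)=\ln Z+(u-a)\beta+\alpha\ln(\lambda/u).
\]
Averaging and using eq.~(\ref{chimeans}), we obtain
\[
D(f_\chi\|\gamma_u)=\langle S\rangle-\alpha+\alpha\theta u/\lambda+\alpha\ln(\lambda/u).
\]
The choices $u=\lambda$ and $u=\lambda/\theta$ give eq.~(\ref{identity}).

By eq.~(\ref{elem}), the inequality will follow from $\langle S\rangle-S_q\ge C\epsilon$. Let $i$ run over all microstates except one fixed ground state, and put $t_i=a/u_i\in(0,1]$. Then $\sum_ip_i=\epsilon$ and $\theta b=p_0+\sum_ip_it_i$.

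The function $\varphi$ is convex with $\varphi(0)=0$, hence superadditive. Therefore $\Phi\ge\sum_ip_iJ(t_i)$, where
\[
J(t)=\int_0^\infty\gamma_1(s)\,e^{(1-t)s}\varphi(e^{-(1-t)s})\,ds .
\]
Since $\langle S\rangle-S_q=\Phi+\epsilon-L\theta b$, it follows that
\begin{equation}
\langle S\rangle-S_q\ge\sum_ip_i\Big\{J(t_i)+1-\frac L\epsilon\big(1-\epsilon(1-t_i)\big)\Big\}. \label{braces}
\end{equation}

The function $J$ increases, because $\varphi(x)/x$ does. The power series of $\varphi$ gives $J(0)=C$. On $[0,1]$ we have $(2\ln2-1)x^2\le\varphi(x)\le x^2/2$. Hence $C\le2^{-\alpha-1}$ and
\[
J(t)\ge(2\ln2-1)(2-t)^{-\alpha}\ge2(2\ln2-1)\,Ce^{\alpha t/2}\ge e(2\ln2-1)\,C\alpha t .
\]
As $e(2\ln2-1)>1$, we conclude that
\begin{equation}
J(t)\ge C\max(1,\alpha t). \label{J}
\end{equation}

If $\alpha\le1$, Bernoulli's inequality gives $L\le\epsilon$, and each term in braces in eq.~(\ref{braces}) is at least $C$. Let $\alpha>1$, and put $\delta=\ell/\epsilon-1=\sum_{m\ge1}\epsilon^m/(m+1)$. By concavity,
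\begin{equation}
\ell-L=\int_0^\ell(1-e^{-s/\alpha})\,ds\ge\frac1\alpha\int_0^\ell(1-e^{-s})\,ds=\frac{\epsilon\delta}{\alpha}. \label{delta}
\end{equation}
If $\delta\ge\alpha C$, the claim follows from (\ref{obstacle}). Otherwise $\delta<\alpha C\le\alpha2^{-\alpha-1}<1/3$. This forces $\epsilon<1/2$, and then $\delta\le\epsilon/(2-2\epsilon)\le\epsilon$. Eq.~(\ref{delta}) says that $L/\epsilon\le1+\delta(1-1/\alpha)$, so
\[
\frac L\epsilon\big(1-\epsilon(1-t)\big)\le1+\delta\,(t-1/\alpha)\le1+C\max(0,\alpha t-1).
\]
By eq.~(\ref{J}), each term in braces is again at least $C$.

For two nondegenerate levels, eq.~(\ref{braces}) is an equality. As $a\to0$, the term in braces tends to $C$ and $S_q/\epsilon$ tends to $\alpha+1$. This proves optimality. $\Box$

The constant stays optimal among spectra with $\sum1/E_k=\infty$, for which normalization requires $\alpha>1$. To see this, add the levels $M,M+1,\dots$ to the two-level example and let $M\to\infty$. Both entropies tend to their two-level values by dominated convergence.

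\section{Equivalence of the two thermodynamic relations}

We now come to the main result. Call the spectrum {\em lacunary} if it is finite, or if $E_{k+1}\ge rE_k$ for all $k$ and some $r>1$. A lacunary spectrum has $\sum_{k\ge1}1/E_k<\infty$.

{\bf Theorem 3.}

(a) {\em If $\sum_{k\ge1}1/E_k=\infty$, every representation of a Tsallis state has $\langle S\rangle\ge(1+\kappa_q)S_q>S_q$.}

(b) {\em If the spectrum is not lacunary, every representation with the escort property has $\langle S\rangle>S_q$.}

(c) {\em Let $n_0=1$ and $\sum_{k\ge1}1/E_k<\infty$. For every $q>1$ close enough to 1, there is an open interval of $a$ on which the Tsallis state has a representation satisfying eq.~(\ref{equiv}). If the spectrum is lacunary, these representations can be chosen with the escort property.}

\subsection{The obstructions}

Part (a) follows from Theorems 1 and 2.

For part (b), eq.~(\ref{escort}) gives $-B'(E_k)/B(E_k)=c\lambda/u_k$. The function $\ln B$ is convex, so the slope of a chord lies between the slopes at its ends. With $r_k=u_{k+1}/u_k$ this reads
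\[
\frac{\ln r_k}{r_k-1}\le\frac{c\lambda}{\alpha}\le\frac{r_k\ln r_k}{r_k-1}.
\]
Since $1<r_k<E_{k+1}/E_k$ and the spectrum is not lacunary, $r_k\to1$ along a subsequence. Hence $c\lambda=\alpha$, and all $B'(E_k)$ are the same as for $f_\chi$. By eq.~(\ref{sums}) so is $\langle\beta U\rangle$, and (\ref{obstacle}) applies.

\subsection{Deforming the $\chi^2$ law}

We turn to part (c). Choose the energy unit so that $E_1=1$, and set
\begin{equation}
a=\sqrt\alpha/\sigma,\qquad1\le\sigma\le2 .
\end{equation}
Then $\gamma_a$ has mean $\sigma\sqrt\alpha$ and variance $\sigma^2$. In the proof all limits refer to $\alpha\to\infty$ and are uniform in $\sigma$.

Let $[\,\cdot\,]_k$ denote the average with respect to $\gamma_{u_k}$. The variable $\xi_k=(u_k\beta-\alpha)/\sqrt\alpha$ has $[\xi_k]_k=0$ and $[\xi_k^2]_k=1$. We seek $f$ in the form $(1+v)f_\chi$, for which
\begin{equation}
B(E_k)=p_k(1+[v]_k),\qquad
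-B'(E_k)=\frac{\tilde\beta P_k}{\theta}\Big(1+[v]_k+\frac{[v\xi_k]_k}{\sqrt\alpha}\Big). \label{deform}
\end{equation}

{\bf Lemma 2.} {\em Let $\sum_{k\ge1}1/E_k<\infty$. There are constants $A$ and $\alpha_1$, depending only on the spectrum, with the following property. Let $\alpha\ge\alpha_1$ and let $(y_k)$ be a bounded real sequence. If the spectrum is not lacunary, assume $y_k=0$ for $k\ge2$. Then there is a function $v$ with}
\[
[v]_k=0,\quad[v\xi_k]_k=y_k\quad\mbox{\em for all }k,\qquad\sup|v|\le A\sup_k|y_k| .
\]
{\em If the $y_k$ are continuous, uniformly bounded functions of $\sigma$, then at each $\sigma$ the value $v(\beta)$ is continuous in $\sigma$ for almost every $\beta$.}

{\em Proof.} We treat the low and the high levels separately.

{\em Low levels.} Fix $K$ and take $h$ from Lemma 1 with $\Lambda=\{E_k:k\ge K\}$. For a polynomial $Q$ of degree less than $2K$, the function $w=Q(d/ds)h$ has transform $Q\hat h$. Since $\hat h(E_k)\ne0$ for $k<K$, Hermite interpolation lets us prescribe $\hat w(E_k)$ and $\hat w'(E_k)$ for these $k$. The function $w$ depends linearly on these data, and its support lies in that of $h$.

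For large $\alpha$ put $v_1(\beta)=w(\beta-\alpha/a)/\gamma_a(\beta)$. Substitution gives, for every $k$,
\begin{equation}
[v_1]_k=\rho_k\hat w(E_k),\qquad
[v_1\xi_k]_k=\rho_k\Big(\sigma E_k\hat w(E_k)-\frac{u_k}{\sqrt\alpha}\hat w'(E_k)\Big), \label{low}
\end{equation}
where $\rho_k=(1+E_k/a)^\alpha e^{-\alpha E_k/a}$. Both averages vanish for $k\ge K$.

For $k<K$ we have $\rho_k\to e^{-\sigma^2E_k^2/2}$ and $u_k/\sqrt\alpha\to1/\sigma$. So the triangular systems (\ref{low}) have uniformly bounded inverses. By Stirling's formula, $\gamma_a(\alpha/a+s)$ tends to a Gaussian density of variance $\sigma^2$, uniformly on the support of $h$. It is therefore bounded below there.

Thus the $2K$ averages with $k<K$ can be given arbitrary values, and $\sup|v_1|$ is at most a constant times the largest of their moduli. This proves the lemma for finite spectra (take all levels) and for non-lacunary spectra (take $K=2$).

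{\em High levels.} Let the spectrum be infinite and lacunary. We use the fact that the densities $\gamma_{u_k}$ then hardly overlap, an idea familiar from lacunary power sequences \cite{GM}. Choose $K$ with $(r-1)E_K\ge100$. For $k\ge K$ and $\sqrt\alpha>\max(E_K,100)$,
\[
\frac{u_{k+1}}{u_k}\ge1+\frac{(r-1)E_K}{\sqrt\alpha+E_K}\ge1+\frac{50}{\sqrt\alpha}>\frac{\sqrt\alpha+20}{\sqrt\alpha-20}.
\]
Hence the intervals $I_k=\{\beta:|\xi_k|\le20\}$, $k\ge K$, are disjoint.

The law of $\xi_k$ under $\gamma_{u_k}$ depends only on $\alpha$ and tends to the standard normal law. For large $\alpha$ we therefore have $M:=[\,|\xi_k|\,]_k\ge3/4$ and $|[{\rm sgn}\,\xi_k]_k|\le1/10$.

For a sequence ${\bf c}=(c_k,d_k)_{k\ge K}$ with finite norm $\|{\bf c}\|=\sup_k(|c_k|+|d_k|)$, define
\[
v_2=\sum_{k\ge K}(c_k+d_k\,{\rm sgn}\,\xi_k)\,{\bf 1}_{I_k},\qquad
T{\bf c}=\big([v_2]_k,\,[v_2\xi_k]_k/M\big)_{k\ge K}.
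\]
Then $\sup|v_2|\le\|{\bf c}\|$. The difference $v_2-c_k-d_k\,{\rm sgn}\,\xi_k$ vanishes on $I_k$ and is bounded by $2\|{\bf c}\|$. As $[\xi_k^2]_k=1$, the complement of $I_k$ has probability at most $1/400$ and contributes at most $1/20$ to $[\,|\xi_k|\,]_k$. Consequently
\[
\|T{\bf c}-{\bf c}\|\le\Big(\frac1{10}+\frac1{200}+\frac2{15}\Big)\|{\bf c}\|\le\frac14\|{\bf c}\| .
\]
The Neumann series thus solves $T{\bf c}=(0,y_k/M)_{k\ge K}$, with $\|{\bf c}\|\le2\sup|y_k|$.

Now $v_2$ has the required averages for $k\ge K$. For $k<K$ its two averages are bounded by $\|{\bf c}\|$, and we correct them by adding a function $v_1$ from the first step.

{\em Continuity.} The function $v_1$ is continuous in $\sigma$ and in its data. Suppose that the entries of ${\bf c}$ are continuous in $\sigma$ and uniformly bounded. Then $v_2(\beta)$ is continuous in $\sigma$ unless $\beta$ is an endpoint or midpoint of some $I_k$. By dominated convergence the entries of $T{\bf c}$, and the averages with $k<K$, are continuous as well. This property passes to the uniformly convergent Neumann series. $\Box$

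We apply the lemma with $y_k=\sqrt\alpha\,\eta_k$. For a lacunary spectrum take $\eta_k=\theta-1$ for all $k$. Eq.~(\ref{deform}) then gives $-B'(E_k)=\tilde\beta P_k$, which is the escort property. For a non-lacunary spectrum take
\[
\eta_0=(\theta-1)\frac{1-U_q}{P_0},\qquad
\eta_1=(\theta-1)\frac{U_q}{n_1P_1},\qquad\eta_k=0\quad(k\ge2).
\]
In both cases $\sum_kn_kP_k\eta_k=\theta-1$ and $\sum_kn_kP_kE_k\eta_k=(\theta-1)U_q$. So eqs.~(\ref{sums}) and (\ref{deform}) give
\begin{equation}
B(E_k)=p_k,\qquad\langle\beta\rangle=\tilde\beta,\qquad\langle\beta U\rangle=\tilde\beta U_q . \label{matched}
\end{equation}
It remains to check that $f$ is positive and to match the entropies.

\subsection{Matching the entropies}

The first excited level dominates the higher ones. Indeed, for $m=1,2,3$,
\begin{eqnarray}
&&\sum_{k\ge2}n_kE_k\Big(\frac{a+m}{a+mE_k}\Big)^{\alpha/m}\nonumber\\
&&\qquad\le\Big(\frac{a+m}{a+mE_2}\Big)^{\alpha/m-\alpha_0-1}(a+m)^{\alpha_0+1}\sum_{k\ge2}n_kE_k^{-\alpha_0}\to0, \label{tail}
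\end{eqnarray}
because the first factor decays exponentially in $\sqrt\alpha$. For a two-level system the sum is empty.

The case $m=1$ says that $\sum_{k\ge2}n_kE_kp_k=o(p_1)$. Since $n_0=1$ and $P_k/P_1\le p_k/p_1$ for $k\ge2$, it follows that
\begin{equation}
\epsilon\sim n_1p_1\sim n_1e^{-\sigma\sqrt\alpha+\sigma^2/2},\qquad U_q\sim n_1P_1\to0,\qquad P_0\to1 .
\end{equation}
As $1-\theta\le q\epsilon$, we get $\sup|v|=O(\sqrt\alpha\,\epsilon)\to0$. For large $\alpha$, therefore, $|v|\le1/2$ and $f$ is a representation.

Next, $S_q=\alpha\sum_kn_kp_k(E_k+a-\lambda)/u_k$, where $0\le\alpha(a-\lambda)/u_k\le L=O(\epsilon)$. Hence
\begin{equation}
S_q\sim\alpha\epsilon/a=\sigma\sqrt\alpha\,\epsilon . \label{Sq}
\end{equation}

By Minkowski's inequality, $[x^m]_0^{1/m}$ lies between $n_1(1+m/a)^{-\alpha/m}$ and $\sum_{k\ge1}n_k(1+mE_k/a)^{-\alpha/m}$. Eq.~(\ref{tail}) therefore gives
\[
[x^m]_0\sim n_1^m(1+m/a)^{-\alpha}\sim\epsilon^me^{m(m-1)\sigma^2/2},\qquad m=2,3 .
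\]
Since $x^2/2-x^3/6\le\varphi(x)\le x^2/2$ for all $x\ge0$, we obtain
\begin{equation}
\Phi=p_0\,[(1+v)\varphi(x)]_0\sim\frac{\epsilon^2}{2}e^{\sigma^2}. \label{Phi}
\end{equation}

We have $\tilde\beta U_q=\alpha\theta(1-\theta b)$. So eqs.~(\ref{logZ}) and (\ref{matched}) yield the exact formula
\begin{equation}
\Delta:=\langle S\rangle-S_q=\Phi+\epsilon-\alpha\theta^2(b-1)-S_q^2/\alpha . \label{Delta}
\end{equation}
Here $\alpha(b-1)=\epsilon+q\epsilon^2/2+O(\epsilon^3)$ and $\theta=1-S_q/\alpha=1-o(\epsilon)$. Inserting eqs.~(\ref{Sq}) and (\ref{Phi}), we arrive at
\begin{equation}
\Delta=\frac{\epsilon^2}{2}\Big(e^{\sigma^2}-1-2\sigma^2+o(1)\Big). \label{sign}
\end{equation}
For large $\alpha$ this is negative at $\sigma=1$ and positive at $\sigma=2$. Fix any such $\alpha$. By Lemma 2 and dominated convergence, $\Delta$ is continuous in $\sigma$. It therefore vanishes at some $\sigma_*\in(1,2)$, where eq.~(\ref{equiv}) holds exactly.

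\subsection{From one temperature to an interval}

We need a perturbation that changes $\langle S\rangle$ but none of the $B(E_k)$ and $B'(E_k)$. Take $h$ from Lemma 1 with $\Lambda$ the whole spectrum. For large $\beta$ there is an absolutely convergent Dirichlet series
\[
Z\ln Z=x+\sum_{m\ge2}\frac{(-1)^mx^m}{m(m-1)}=\sum_\mu A_\mu e^{-\mu\beta},
\]
where $\mu$ runs over the finite sums of positive levels.

Let $N$ be a prime that does not divide $n_1$. The coefficient of $e^{-N\beta}$ in $x^m$ is an integer. Because $E_1=1$, it vanishes for $m>N$ and equals $n_1^N$ for $m=N$. Thus $A_N$ is a finite sum of fractions, exactly one of which has a reduced denominator divisible by $N$. Hence $A_N\ne0$.

The reciprocals of the primes have an infinite sum, whereas $\sum1/E_k<\infty$. So some such $N$ is not a level, and then $\hat h(N)\ne0$. The Dirichlet series
\[
\int h(\beta-\tau)\,Z\ln Z\,d\beta=\sum_\mu A_\mu\hat h(\mu)e^{-\mu\tau}
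\]
thus has a nonzero coefficient and cannot vanish for all large $\tau$. Replace $h$ by a translate, supported in $(0,\infty)$, for which $H:=\int hZ\ln Z\,d\beta\ne0$.

Now replace $f$ by $f-(\Delta/H)Zh$. This preserves every $B(E_k)$ and $B'(E_k)$, and it lowers $\langle S\rangle$ by exactly $\Delta$. On the support of $h$, the function $f/Z\ge p_0\gamma_a/2$ is bounded below uniformly in $\sigma$. Since $\Delta\to0$ as $\sigma\to\sigma_*$, the new density is positive for all $\sigma$ near $\sigma_*$. This completes the proof of Theorem 3. $\Box$

\subsection{The restrictions in part (c)}

We have not determined the largest range of $q$ and $a$ for a given spectrum. However, none of the three restrictions in part (c) can simply be dropped. Let $\Omega\le\infty$ be the total number of microstates.

1. {\em Some bound on $q$ is needed.} The Shannon entropy of a distribution with largest probability $p_{\max}$ is at least $(2\ln2)(1-p_{\max})$ \cite{HR}. Hence $\langle S\rangle\ge(2\ln2)\epsilon$ for every representation. By eq.~(\ref{elem}) this exceeds $S_q$ if $q\ge3.6$.

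2. {\em At fixed $q$, equivalence fails at high and at low temperatures.} As $a\to\infty$ we have $\langle S\rangle\ge\ell\to\ln\Omega$, while $S_q\le\alpha(1-\Omega^{-1/\alpha})<\ln\Omega$.

As $a\to0$ with $n_0=1$, eqs.~(\ref{equiv}) and (\ref{Delta}) would force $\Phi=O(\epsilon^2)$. Under the probability density $xf/(\epsilon Z)$ the mean of $\beta$ is at most $\langle\beta U\rangle/\epsilon\le S_q/\epsilon\le\alpha+1$. So $x\ge e^{-\beta}\ge e^{-2\alpha-2}$ with probability at least $1/2$. Since $\Phi/\epsilon$ is the mean of $\varphi(x)/x$ under this density, it is bounded away from zero. This is a contradiction.

3. {\em A degenerate ground state can prevent equivalence.} Suppose that $\Omega\le n_0^{3/2}$, as for a triplet below a singlet. Then $b^{-3/2}\le\Omega^{-1/\alpha}\le\theta\le1/b$. If $\langle\beta U\rangle=\tilde\beta U_q$, eq.~(\ref{logZ}) gives
\[
\frac{\langle S\rangle-S_q}{\alpha}\ge\ln b-1+2\theta-b\theta^2\ge\ln b-1+2b^{-3/2}-b^{-2}>0 .
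\]
The last expression vanishes at $b=1$ and increases for $b>1$, because $1+2b^{-2}\ge3b^{-4/3}>3b^{-3/2}$.

\section{Applications}

For a classical system the sums over levels become integrals against a density of states $\rho(E)$. A representation now fixes $B$ on a set of positive measure, so analyticity forces $f=f_\chi$. The derivation of eq.~(\ref{identity}) is unchanged. Both relative entropies in it are positive, since $Z$ is not a single exponential. Hence
\begin{equation}
\langle S\rangle>R_q\ge S_q
\end{equation}
for every density of states and every unit of phase-space volume.

The $\chi^2$ models discussed in \cite{beck} for turbulence and defect motion have one quadratic degree of freedom. Then $Z\propto\beta^{-1/2}$, and $f_\chi$ is a $\chi^2$ law with $n=2\alpha-1$ degrees of freedom. The last term of eq.~(\ref{identity}) compares two gamma laws with the same mean, and equals
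\begin{equation}
\langle S\rangle-R_q=\ln\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}-\frac12\psi\Big(\frac n2\Big)+\frac{n+1}2\ln\frac n{n+1}+\frac12 ,
\end{equation}
where $\psi=\Gamma'/\Gamma$. This does not depend on the temperature, and for $q=3/2$ it is about $0.027$. In these models, therefore, $d\langle S\rangle=dR_q=\langle\beta\rangle\,dU_q$. Up to an additive constant, the entropy that accompanies the escort energy is R\'enyi's.

The quantum harmonic oscillator has $E_k\propto k$ and belongs to case 1 of the Introduction. The escort property singles out $f_\chi$, and no law of $\beta$ gives equivalence. For $q=3/2$, eq.~(\ref{kappa}) yields $\langle S\rangle\ge1.036\,S_q$ at every temperature.

A particle in a one-dimensional box has $E_k\propto k(k+2)$, and the rigid rotor has $E_k\propto k(k+1)$. Both belong to case 2. Suitable temperature fluctuations reproduce the Tsallis state together with $S_q$, $U_q$, $F_q$ and $\tilde\beta$, but then weighting by $\beta$ cannot give the escort probabilities of all levels.

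Every finite spin system with a unique ground state belongs to case 3. Here the correspondence proposed in \cite{beck} holds in full. By eq.~(\ref{sign}), as $q\to1$ our construction realizes it near
\begin{equation}
\tilde\beta E_1\simeq\sqrt{\frac{y}{q-1}},
\end{equation}
where $y\approx1.256$ is the positive root of $e^y=1+2y$. The required law of $\beta$ differs from $f_\chi$ by a factor that tends uniformly to one.

\end{document}
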